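\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pfin}{\mathcal{P}_{\mathrm{fin}}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\dgh}{d_\mathrm{GH}}
\newcommand{\dht}{d_\mathrm{HT}}
\newcommand{\di}{d_\mathrm{I}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\vrm}{\mathrm{VR}^{\mathrm{m}}}

\begin{document}

\title{Equivariant Stability of Metric Thickenings\\ via Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
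\maketitle

\begin{abstract}
We give a short, self-contained proof of the stability theorem of Lim and
M\'emoli for the $G$-Gromov-Hausdorff distance. Measures are lifted, by an
explicit formula, to couplings supported near a correspondence. One inequality
between the two marginals of a coupling then controls both the comparison maps
and the homotopies. The proof applies to all isometric actions of a finite
group, free or not.
\end{abstract}

\tableofcontents

\section{Introduction.}

The purpose of this paper is to give a simpler proof of the following theorem
of Lim and M\'emoli \cite{LM} about \emph{$G$-metric spaces}, that is, metric
spaces on which a group $G$ acts isometrically.

\begin{theorem*}[Equivariant stability]
Let $G$ be a finite group and let $X,Y$ be compact $G$-metric spaces. Then, for
all $p\in[1,\infty]$ and all integers $k\geq0$,
\begin{align*}
2\,\dgh^G(X,Y)&\geq\dht^G\big((\Pfin(X),\diam_p^X),(\Pfin(Y),\diam_p^Y)\big)\\
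&\geq\max\Big\{\di^G\big(\h_k(\vrm_p(X;\bullet)),\h_k(\vrm_p(Y;\bullet))\big),\
\sup_{\varepsilon\geq0}c_p^G(X,Y;\varepsilon)\Big\}.
\end{align*}
\end{theorem*}

The terms are defined in Sections~\ref{sec:prelim} and~\ref{sec:dist}. In brief:
\begin{itemize}
\item $\Pfin(X)$ is the space of probability measures on $X$ with finite
support. It is filtered by the $p$-diameter $\diam_p^X$, whose sub-level sets
are the \emph{metric thickenings} $\vrm_p(X;r)$.
\item $\dgh^G$, $\dht^G$ and $\di^G$ are the equivariant
\emph{Gromov-Hausdorff}, \emph{homotopy type} and \emph{interleaving} distances.
\item $c_p^G(X,Y;\varepsilon)$, the \emph{$G$-persistent index}, is the increase
in scale needed to map a thickening of $Y$ equivariantly into a thickening of $X$.
\end{itemize}
The substance of the theorem is its first inequality, Theorem~\ref{thm:main}
below. The second, Proposition~\ref{prop:lower}, follows from the definitions.

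\medskip
The idea is to work with measures on a $G$-correspondence $S\subseteq X\times Y$:
$$\Pfin(X)\xleftarrow{\ \pi_X\ }\Pfin(S)\xrightarrow{\ \pi_Y\ }\Pfin(Y).$$
The two marginals of such a measure have $p$-diameters within $\dis(S)$ of each
other (Lemma~\ref{lem:marginals}). After an arbitrarily small enlargement of
$S$, both marginal maps have continuous equivariant sections
(Lemma~\ref{lem:sections}). We pass between $\Pfin(X)$ and $\Pfin(Y)$ by lifting
and projecting. Each homotopy lifts to a segment along which one marginal is
\emph{constant}, so it needs no estimate of its own.

\begin{remark}[Comparison with the earlier proof]
The proof in \cite[Theorem 3]{LM} adapts that of Adams, M\'emoli, Moy and Wang
\cite[Theorem A]{AMMW} for the trivial group; see also Moy's thesis \cite{Moy}.
It replaces $X$ and $Y$ by finite nets $U$ and $V$ and studies a composite
$$\Pfin(X)\to\Pfin(U)\to\Pfin(V)\to\Pfin(Y).$$
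The first arrow relies on a lemma on equivariant partitions of unity and on
estimates imported from \cite[Lemmas 4.6 and 5.15]{AMMW}. The second relies on
the triangle inequality for $\dgh^G$ and on a formula for $\dgh^G$ in terms of
the distortion and codistortion of equivariant functions. The homotopies, which
are left implicit in \cite{LM}, require a further estimate.

Our two lemmas replace all of this. No Wasserstein distance and no function
between the spaces or their nets is used. The latter point also closes a gap:
for non-free actions, the equivariant functions in the earlier proof need not
exist (Example~\ref{ex:nonfree}).
\end{remark}

\begin{remark}[Sources of the ideas]
Several ingredients are borrowed.
\begin{itemize}
\item Normalized bump functions on a finite net, and straight-line homotopies
of measures, are retained from \cite{AMMW}.
\item Chazal, de Silva and Oudot \cite[Lemma 4.3]{CSO} prove stability for
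Vietoris-Rips complexes directly from a correspondence. Pulling two filtrations
back to a common space is M\'emoli's method of tripods \cite{Mtripod}. It was
used by Blumberg and Lesnick \cite{BL}, whose stability result was made
equivariant by Halder, Sau and Sen \cite[Proposition 3.8]{HSS}. These arguments
concern simplicial complexes, where continuity in the points of $X$ plays no role.
\item Lemma~\ref{lem:marginals} is the argument by which $p$-diameters bound the
Gromov-Wasserstein distance from below \cite{MGW}. Continuous measure-valued
sections are classical in the theory of averaging operators; see \cite{Ditor}.
\end{itemize}
What we add is the observation that, on an open neighborhood of a
correspondence, the pullback method works for spaces of measures, for all $p$
and all actions at once.
\end{remark}

\section{Preliminaries.}\label{sec:prelim}

We fix a finite group $G$, an exponent $p\in[1,\infty]$, and the following
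conventions.
\begin{itemize}
\item Metric spaces are nonempty, and $\h_k$ is singular homology over a fixed
field.
\item A \emph{$G$-map} is a continuous equivariant function. A
\emph{$G$-homotopy} is a homotopy through $G$-maps.
\item A product $X\times Y$ of $G$-metric spaces carries the diagonal action and
the metric $d_X(x,x')+d_Y(y,y')$.
\end{itemize}

Let $Z$ be a $G$-metric space. The group acts on $\Pfin(Z)$ by
$g\sum_iu_i\delta_{z_i}:=\sum_iu_i\delta_{gz_i}$. We give $\Pfin(Z)$ the weak
topology, which is characterized by the following property.
\begin{itemize}
\item[(W)] A function $F$ from a topological space to $\Pfin(Z)$ is continuous
if and only if $a\mapsto\int f\,dF(a)$ is continuous for each bounded continuous
$f:Z\to\R$.
\end{itemize}
It is immediate from (W) that $z\mapsto\delta_z$ is a $G$-map, that pushforward
along a $G$-map is a $G$-map, and that $(1-t)F_0+tF_1$ is a $G$-homotopy between
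any two $G$-maps $F_0,F_1$ into $\Pfin(Z)$ with the same domain.

\begin{definition}[Metric thickenings \cite{AMMW}]
For $\mu\in\Pfin(Z)$ and $r\in\R$, put
$$\diam_p^Z(\mu):=\Vert d_Z\Vert_{L^p(\mu\otimes\mu)},\qquad
\vrm_p(Z;r):=\{\mu\in\Pfin(Z):\diam_p^Z(\mu)<r\}.$$
In particular, $\diam_\infty^Z(\mu)$ is the diameter of the support of $\mu$.
\end{definition}

\section{$G$-equivariant distances and indices.}\label{sec:dist}

The four definitions below are those of \cite{LM}. The second and third go back
to \cite{FLM} and \cite[Section 4.4]{PRSZ}, respectively.

\begin{definition}[$G$-Gromov-Hausdorff distance]
A \emph{$G$-correspondence} between $G$-metric spaces $X$ and $Y$ is a
$G$-invariant set $R\subseteq X\times Y$ that projects onto both factors. Put
$$\dis(R):=\sup_{(x,y),(x',y')\in R}|d_X(x,x')-d_Y(y,y')|,\qquad
\dgh^G(X,Y):=\tfrac12\inf_R\dis(R),$$
where $R$ runs over the $G$-correspondences.
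\end{definition}

\begin{definition}[$G$-homotopy type distance]
Let $A,A'$ be $G$-spaces with $G$-invariant real functions
$\beta,\beta'$.\footnote{These are not assumed continuous, since
$\diam_\infty^X$ need not be.} For $\eta\geq0$, a \emph{$(G,\eta)$-map} is a
$G$-map $\Phi:A\to A'$ with $\beta'\circ\Phi\leq\beta+\eta$. A
\emph{$(G,\eta)$-homotopy equivalence} is a pair of $(G,\eta)$-maps
$\Phi:A\to A'$ and $\Psi:A'\to A$ such that each of $\Psi\Phi$ and $\Phi\Psi$ is
homotopic to the identity through $(G,2\eta)$-maps. The infimum of the $\eta$
for which such a pair exists is $\dht^G((A,\beta),(A',\beta'))$.
\end{definition}

\begin{definition}[$G$-interleaving distance]
A \emph{$G$-persistence module} $V_\bullet$ is a functor from $(\R,\leq)$ to the
linear representations of $G$. For $\eta\geq0$, a \emph{$(G,\eta)$-interleaving}
of $V_\bullet$ and $V'_\bullet$ consists of equivariant linear maps
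$T_r:V_r\to V'_{r+\eta}$ and $T'_r:V'_r\to V_{r+\eta}$, natural in $r$, such
that $T'_{r+\eta}T_r$ and $T_{r+\eta}T'_r$ are the structure maps. The infimum
of the $\eta$ for which one exists is $\di^G(V_\bullet,V'_\bullet)$.
\end{definition}

\begin{definition}[$G$-persistent index]
For $\varepsilon>0$, let $c_p^G(X,Y;\varepsilon)$ be the infimum of the $\eta>0$
admitting a $G$-map $\vrm_p(Y;\varepsilon)\to\vrm_p(X;\varepsilon+\eta)$. Let
$c_p^G(X,Y;0)$ be the infimum of the $\eta>0$ admitting a $G$-map
$Y\to\vrm_p(X;\eta)$.
\end{definition}

\section{Proof of the Main Theorem.}\label{sec:proof}

In this section $X$ and $Y$ are compact $G$-metric spaces, and we abbreviate
$$D:=\dht^G\big((\Pfin(X),\diam_p^X),(\Pfin(Y),\diam_p^Y)\big).$$

\subsection{From correspondences to homotopy equivalences.}

\begin{theorem}\label{thm:main}
We have $D\leq2\,\dgh^G(X,Y)$.
\end{theorem}

For a $G$-correspondence $S$, let $\Pfin(S)\subseteq\Pfin(X\times Y)$ be the
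convex, $G$-invariant subspace of measures supported in $S$. Taking marginals
gives affine $G$-maps $\pi_X:\Pfin(S)\to\Pfin(X)$ and
$\pi_Y:\Pfin(S)\to\Pfin(Y)$. The next lemma is the only estimate on
$p$-diameters that we need.

\begin{lemma}\label{lem:marginals}
Every $\gamma\in\Pfin(S)$ satisfies
$\big|\diam_p^X(\pi_X\gamma)-\diam_p^Y(\pi_Y\gamma)\big|\leq\dis(S)$.
\end{lemma}
\begin{proof}
Regard $d_X(x,x')$ and $d_Y(y,y')$ as functions of
$((x,y),(x',y'))\in S\times S$. They differ by at most $\dis(S)$ at every point.
Since $\gamma\otimes\gamma$ is a probability measure, their norms in
$L^p(\gamma\otimes\gamma)$ differ by at most $\dis(S)$ as well. These norms are
the two $p$-diameters.
\end{proof}

\begin{lemma}\label{lem:sections}
For each $\eta>2\,\dgh^G(X,Y)$ there are a $G$-correspondence $S$ with
$\dis(S)\leq\eta$ and $G$-maps $s_X:\Pfin(X)\to\Pfin(S)$ and
$s_Y:\Pfin(Y)\to\Pfin(S)$ such that $\pi_Xs_X=\mathrm{id}$ and
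$\pi_Ys_Y=\mathrm{id}$.
\end{lemma}
\begin{proof}
Take a $G$-correspondence $R$ and $\rho>0$ with $\dis(R)+2\rho\leq\eta$, and put
$$w(x,y):=\max\big\{0,\ \rho-\mathrm{dist}((x,y),R)\big\},\qquad S:=\{w>0\}.$$
The function $w$ is continuous and $G$-invariant, and $S\supseteq R$, so $S$ is
a $G$-correspondence. Since $d_X(x,x')-d_Y(y,y')$ is $1$-Lipschitz in each of
$(x,y)$ and $(x',y')$, we have $\dis(S)\leq\dis(R)+2\rho\leq\eta$.

Cover $Y$ by finitely many open $\rho$-balls, and let $B$ be the finite set of
all $G$-translates of their centers. The continuous $G$-invariant function
$W(x):=\sum_{b\in B}w(x,b)$ is positive: given $x$, choose $y$ with $(x,y)\in R$
and $b\in B$ with $d_Y(y,b)<\rho$; then $w(x,b)>0$. Define
\begin{equation}\label{eq:section}
s_X(\delta_x):=\sum_{b\in B}\frac{w(x,b)}{W(x)}\,\delta_{(x,b)},
\end{equation}
and extend affinely to $\Pfin(X)$. Then $s_X\mu$ lies in $\Pfin(S)$ and has
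$X$-marginal $\mu$. The substitution $b\mapsto gb$ gives
$s_X(\delta_{gx})=g\,s_X(\delta_x)$, so $s_X$ is equivariant. For bounded
continuous $f:X\times Y\to\R$ we have
$$\int f\,d(s_X\mu)=\int_X\Big(\sum_{b\in B}\frac{w(x,b)}{W(x)}f(x,b)\Big)\,d\mu(x).$$
The integrand on the right is bounded and continuous, so $s_X$ is continuous by
(W). Exchanging the roles of $X$ and $Y$, with the same $w$, gives $s_Y$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $\eta>2\,\dgh^G(X,Y)$, take $S,s_X,s_Y$ from Lemma~\ref{lem:sections}, and set
$$\Phi:=\pi_Ys_X,\qquad\Psi:=\pi_Xs_Y.$$
The marginals of $s_X\mu$ are $\mu$ and $\Phi\mu$, so $\Phi$ is a $(G,\eta)$-map
by Lemma~\ref{lem:marginals}. Likewise, so is $\Psi$.

Consider the $G$-homotopy $H_t(\mu):=(1-t)\mu+t\,\Psi\Phi\mu$ from the identity
to $\Psi\Phi$. The measure
$$(1-t)\,s_X\mu+t\,s_Y\Phi\mu\ \in\ \Pfin(S)$$
has $X$-marginal $H_t(\mu)$, while its $Y$-marginal is $\Phi\mu$ for every
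$t\in[0,1]$. Hence Lemma~\ref{lem:marginals} gives
$$\diam_p^X(H_t(\mu))\leq\diam_p^Y(\Phi\mu)+\eta\leq\diam_p^X(\mu)+2\eta,$$
and each $H_t$ is a $(G,2\eta)$-map. The composite $\Phi\Psi$ is treated
symmetrically. Thus $(\Phi,\Psi)$ is a $(G,\eta)$-homotopy equivalence and
$D\leq\eta$. Now let $\eta$ decrease to $2\,\dgh^G(X,Y)$.
\end{proof}

\subsection{From homotopy equivalences to modules and indices.}

The remaining bounds come from restriction to sub-level sets. This step is the
same as in \cite[Propositions 4.1 and 6.1]{LM}, and we include it to keep the
proof complete.

\begin{proposition}\label{prop:lower}
For all integers $k\geq0$ and all $\varepsilon\geq0$,
$$\di^G\big(\h_k(\vrm_p(X;\bullet)),\h_k(\vrm_p(Y;\bullet))\big)\leq D
\qquad\text{and}\qquad c_p^G(X,Y;\varepsilon)\leq D.$$
\end{proposition}
\begin{proof}
Let $\eta>D$ and take a $(G,\eta)$-homotopy equivalence $(\Phi,\Psi)$. It
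restricts to $G$-maps
$$\Phi_r:\vrm_p(X;r)\to\vrm_p(Y;r+\eta),\qquad
\Psi_r:\vrm_p(Y;r)\to\vrm_p(X;r+\eta),$$
which commute with the inclusions as $r$ varies. The two homotopies restrict as
well, and show that $\Psi_{r+\eta}\Phi_r$ and $\Phi_{r+\eta}\Psi_r$ are
homotopic to the inclusions from scale $r$ to scale $r+2\eta$. So
$\h_k(\Phi_r)$ and $\h_k(\Psi_r)$ form a $(G,\eta)$-interleaving.

For $\varepsilon>0$, the map $\Psi_\varepsilon$ shows that
$c_p^G(X,Y;\varepsilon)\leq\eta$. Since $\diam_p^Y(\delta_y)=0$, the $G$-map
$y\mapsto\Psi(\delta_y)$ takes values in $\vrm_p(X;\eta')$ for every
$\eta'>\eta$, so $c_p^G(X,Y;0)\leq\eta$ too. Now let $\eta$ decrease to $D$.
\end{proof}

Theorem~\ref{thm:main} and Proposition~\ref{prop:lower} together prove the Main
Theorem.

\section{Remarks on the hypotheses.}

Nothing in this section is needed for the proof. The following example shows why
\eqref{eq:section} must be allowed to split the mass of a point, even for finite
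spaces. M\'emoli, Needham and Nguyen \cite[Example 3.1]{MNN} observe the same
phenomenon for the equivariant Gromov-Wasserstein distance.

\begin{example}[Non-free actions]\label{ex:nonfree}
Let $G=\Z_n$, $n\geq2$, act by translation on $X=\Z_n$, where distinct points
are at distance $1$, and let $Y$ be a point. The only correspondence is
$X\times Y$, so $2\,\dgh^G(X,Y)=1$. As $X$ has no fixed point, there is no
equivariant function $Y\to X$. Hence the formula for $\dgh^G$ by pairs of
equivariant functions \cite[Proposition 3.1]{LM}, which enters the proof of
\cite[Theorem 3]{LM}, needs an extra hypothesis, such as freeness of both actions.

Our map $\Psi$ sends the point to the uniform measure on $X$. This is the only
invariant probability measure, so
$$c_p^G(X,Y;0)=(1-1/n)^{1/p},$$
read as $1$ when $p=\infty$. Letting $n$ grow shows that, for every $p$, the
factor $2$ in the Main Theorem is the best constant valid for all finite groups.
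\end{example}

\begin{remark}[Compactness can be dropped]
The Main Theorem holds for arbitrary $G$-metric spaces, with distances allowed
to be infinite. Compactness was used only to choose the finite set $B$. In
general, the sets $U_y:=\{x:(x,y)\in S\}$, $y\in Y$, form an open cover of $X$.
Every open cover of a metric space has a subordinate locally finite partition of
unity \cite[Theorems 41.4 and 41.7]{Munkres}; let $\{\lambda_y\}_{y\in Y}$ be
one. Averaging as in \cite[Appendix B]{LM}, put
$$\bar\lambda_y(x):=\frac1{|G|}\sum_{g\in G}\lambda_{gy}(gx),\qquad
s_X(\delta_x):=\sum_{y\in Y}\bar\lambda_y(x)\,\delta_{(x,y)}.$$
The $\bar\lambda_y$ again form a locally finite partition of unity. They satisfy
$\bar\lambda_{gy}(gx)=\bar\lambda_y(x)$, and $\bar\lambda_y(x)=0$ unless
$(x,y)\in S$. These are the only properties of the coefficients in
\eqref{eq:section} that were used.
\end{remark}

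\begin{remark}[Finiteness of $G$ cannot be dropped]
Let the circle group rotate $X=\mathbb{S}^1$, and let $Y$ be a point. Then
$\dgh^G(X,Y)$ is finite. No finitely supported probability measure on $X$ is
invariant, so there is no $G$-map $\Pfin(Y)\to\Pfin(X)$, and the $G$-homotopy
type distance is infinite.
\end{remark}

\end{document}
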